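\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frz}{\mathfrak z}
\newcommand{\rL}{\mathrm L}
\newcommand{\rA}{\mathrm A}
\newcommand{\rK}{\mathrm K}
\newcommand{\rG}{\mathrm G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
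\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Invariant harmonic spinors on nilmanifolds of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which nilpotent Lie algebras have a metric with non-zero invariant harmonic spinors. We give the answer for all algebras of step at least three, for all algebras of dimension at most 12, and for the 2-step algebras whose derived algebra is small in a precise sense. Up to abelian summands there are exactly four exceptions in this range, of dimensions 3, 4, 5 and 12. As a consequence, all 8-dimensional nilpotent Lie algebras but three admit a balanced $\Spin(7)$ structure.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

In 1974 Hitchin showed that the number of harmonic spinors on a compact spin manifold depends on the metric \cite{Hitchin}. His work, and later that of B\"ar \cite{Baer}, produces harmonic spinors by proving that the Dirac operators in a suitable family cannot all be invertible. Such arguments do not control the zeros of the spinor, whereas it is the harmonic spinors of constant length that define geometric structures. In dimension 8 they correspond to the balanced $\Spin(7)$ structures of Fern\'andez \cite{Fernandez}, see \cite{Ivanov,MM}; in dimension 7 they correspond to $\rG_2$ structures of type $\chi_2\oplus\chi_3$, see \cite{ACFH}.

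Invariant spinors on a nilmanifold have constant length, and the existence of a harmonic one is a question about the Lie algebra. We call a real nilpotent Lie algebra \emph{spin-harmonic} if it has a metric with a non-zero invariant harmonic spinor. Bazzoni, Mart\'in-Merch\'an and Mu\~noz \cite{BMM} examined the nilpotent Lie algebras of dimension at most 6 one by one, and obtained balanced $\Spin(7)$ structures by taking products with tori. Mart\'in-Merch\'an \cite{MM} had treated almost abelian algebras of dimension 8. More recently, Gil-Garc\'ia and Russo \cite{GR} studied 3-dimensional Lie groups in any signature, and gave a formula for the Dirac operator of almost abelian ones in any dimension. A case-by-case approach cannot go much further, since nilpotent Lie algebras are classified only up to dimension 7.

The goal of this paper is to decide the question without a classification. Let $\rA_k$ be the abelian Lie algebra of dimension $k$ and put, in Salamon's notation,
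\[
\rL_3=(0,0,12),\qquad \rL_4=(0,0,12,13),\qquad \rL_{5,5}=(0,0,12,13,23)\,.
\]
We also need the 12-dimensional 2-step algebra
\[
\rK_{12}=(0,0,0,0,0,12,13,14,23,24,34,15)\,.
\]
The \emph{breadth} of a Lie algebra is the maximal rank of the operators $\ad_x$.

\begin{theorem}\label{main}
Let $\frg$ be a real nilpotent Lie algebra of breadth $b$ which satisfies at least one of the following conditions:
\begin{enumerate}
\item[(a)] $\frg$ is not $2$-step nilpotent;
\item[(b)] $\dim\frg\le 12$;
\item[(c)] $\dim[\frg,\frg]\le\max\{6,b+2\}$.
\end{enumerate}
Then $\frg$ is spin-harmonic if and only if it is not isomorphic to
\[
\rL_3\oplus\rA_k,\qquad \rL_4\oplus\rA_k,\qquad \rL_{5,5}\oplus\rA_k\qquad\text{or}\qquad \rK_{12}\oplus\rA_k
\]
for any $k\ge0$.
\end{theorem}

This settles the existence of invariant balanced $\Spin(7)$ structures on all 8-dimensional nilmanifolds (Corollary \ref{cor}). It also corrects one case of \cite{BMM}, see Remark \ref{correction}.

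Low dimensions suggest that the first three families should be the only exceptions. Theorem \ref{main} proves this in every dimension for step at least three, and up to dimension 11 in general; the algebra $\rK_{12}$ shows that it fails in every dimension from 12 on. Since $\rK_{12}$ has breadth 4 and a 7-dimensional derived algebra, it lies just beyond both bounds in (c). We do not know whether there are further exceptions. Any such algebra would be 2-step, of dimension at least 13, and would violate (c).

The method is a finite-dimensional version of Hitchin's. On a few model algebras we construct families of metrics whose Dirac operators have a non-zero index. Every algebra that degenerates to a model is then spin-harmonic, and the algebras that do not are rigid enough to be handled directly. In the 2-step case the models come from graphs, and the degenerations are those of Kalai's algebraic shifting \cite{Kalai}.

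Section \ref{sec:2} collects the tools. The exceptions are treated in Section \ref{sec:3}, the algebras of step at least three in Section \ref{sec:4}, and the 2-step algebras in Section \ref{sec:5}. Section \ref{sec:6} contains the application to $\rG_2$ and $\Spin(7)$ structures.

\section{Preliminaries}\label{sec:2}

\subsection{The Dirac operator on invariant spinors}

Let $\frg$ be a nilpotent Lie algebra with centre $\frz$ and an orthonormal basis $(e_1,\dots,e_n)$. We identify forms with elements of the Clifford algebra $\Cl_n$, where $e_i^2=-1$, and write $e_{ijk}=e_ie_je_k$. By \cite[Corollary 5.3]{BMM} (see also \cite{GR}), four times the Dirac operator acts on invariant spinors as Clifford multiplication by
\begin{equation}\label{H}
H=\sum_{i<j}e_i\wedge e_j\wedge[e_i,e_j]\,.
\end{equation}
This element is self-adjoint. Harmonic invariant spinors, real or complex, exist if and only if $H$ is \emph{singular}, that is, not invertible in $\Cl_n$. Indeed, when there are two irreducible modules, $H$ acts on them with opposite signs.

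The monomials $e_{ijk}$ are involutions. Two of them commute if they share an odd number of indices, and anticommute otherwise.

\begin{lemma}\label{commuting}
If a monomial $T=e_{ijk}$ commutes with a $3$-form $H'\neq0$, then $H'+\lambda T$ is singular for some real $\lambda\ne0$.
\end{lemma}
\begin{proof}
Take a common eigenvector on which $H'$ does not vanish.
\end{proof}

We call $\frg$ \emph{pure} if $\frz\subset[\frg,\frg]$. Every nilpotent Lie algebra is the sum of a pure one and some $\rA_k$, and an orthogonal abelian summand does not change $H$. So it is enough to prove existence for pure algebras.

We shall use the following classical fact. A linear space of decomposable 2-forms on $V$ is contained in $\ell\wedge V^*$ for some $\ell\in V^*$, or in $\Lambda^2U$ for some 3-dimensional $U\subset V^*$.

\subsection{Families of Hermitian operators}

Let $E$ be a finite-dimensional Hermitian space. In the \emph{odd case} we put $\chi=1$ and consider all Hermitian operators on $E$. In the \emph{even case} $E=E^+\oplus E^-$ is graded by an involution $\chi$, and we consider the Hermitian operators $F$ which anticommute with $\chi$; they are determined by $F^+\colon E^+\to E^-$.

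Let $F$ be a continuous family of such operators over a compact oriented manifold $X$, invertible on $\partial X$. It defines a class in $K^1(X,\partial X)$ in the odd case and in $K^0(X,\partial X)$ in the even case. Let $\ind F$ be the integral of its Chern character, and call $F$ \emph{essential} if $\ind F\neq0$. The following properties are standard, see \cite{ABS} and \cite[Chapter I, \S9]{LM}.
\begin{enumerate}
\item[(I1)] The index is additive and homotopy invariant, and an essential family has a singular member.
\item[(I2)] Up to sign, the index is half the change of signature when $X$ is an interval (odd case), and the winding number of $\det F^+$ when $X$ is a disc (even case).
\item[(I3)] Let $\Gamma_1,\dots,\Gamma_k$ be anticommuting involutions of the type considered, with $k$ odd in the odd case and even in the even case. If $\tr(\chi\Gamma_1\cdots\Gamma_k)\ne0$, then the family $\sum x_j\Gamma_j$ over the unit ball of $\RR^k$ is essential.
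\end{enumerate}

\begin{lemma}\label{compression}
Let $P$ be the orthogonal projection onto the kernel $K$ of a fixed operator $F_0$, and let $G$ depend continuously on $X$. If the compression $PGP|_K$ is essential, then $F_0+\e G$ is essential for small $\e>0$.
\end{lemma}
\begin{proof}
The operator $S=\e^{-1/2}P+(1-P)$ is positive and commutes with $\chi$, and $S(F_0+\e G)S$ converges uniformly to $PGP|_K\oplus F_0|_{K^\perp}$.
\end{proof}

\subsection{Degenerations}

For a bracket $\mu$ on Euclidean $\RR^n$, let $H_\mu$ be the element \eqref{H}, acting on an irreducible complex $\Cl_n$-module. We take for $\chi$ the normalized volume element, so that the parity of the case is that of $n$. Changing the metric amounts to moving $\mu$ in its $\GL(n,\RR)$-orbit. We say that $\mu$ is \emph{stable} if $H_{g(x)\mu}$ is essential for some continuous map $g\colon X\to\GL(n,\RR)$. Recall that $\mu$ \emph{degenerates} to $\mu_0$ if $\mu_0$ lies in the closure of its orbit.

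\begin{lemma}\label{degeneration}
A nilpotent Lie algebra which degenerates to a stable one is spin-harmonic.
\end{lemma}
\begin{proof}
If $g_s\mu\to\mu_0$, then $H_{g(x)g_s\mu}\to H_{g(x)\mu_0}$ uniformly in $x$. Apply (I1).
\end{proof}

\section{Nilmanifolds without invariant harmonic spinors}\label{sec:3}

\subsection{The algebras $\rL_3$, $\rL_4$ and $\rL_{5,5}$}

\begin{proposition}\label{small}
The algebras $\rL_3\oplus\rA_k$, $\rL_4\oplus\rA_k$ and $\rL_{5,5}\oplus\rA_k$ are not spin-harmonic.
\end{proposition}
\begin{proof}
In the first case $H=e_{12}[e_1,e_2]$ for an orthonormal basis $(e_1,e_2)$ of $\frz^\perp$, and this is invertible. In the other two cases $\frg/\frz\cong\rL_3$. Take an orthonormal basis $(e_1,e_2,e_3)$ of $\frz^\perp$ with $e_3\in[\frg,\frg]+\frz$. Then
\[
H=a\,e_{123}+e_{12}z_0+e_{13}z_1+e_{23}z_2\,,\qquad a\ne0,\quad z_j\in\frz\,.
\]
The first term anticommutes with the others, so $H^2\ge a^2$.
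\end{proof}

\begin{remark}\label{correction}
In \cite[Theorem 6.10]{BMM} the algebra $\rL_{5,5}\oplus\rA_1$ is counted as spin-harmonic, and so is $\rL_{5,5}\oplus\rA_2$ in the last table there. The solution given for it has $\lambda\neq0$ in the structure equations of \cite[Lemma 6.8]{BMM}. For $\lambda\ne0$ those equations define an algebra with 2-dimensional centre, whereas the centre of $\rL_{5,5}\oplus\rA_1$ has dimension 3.
\end{remark}

\subsection{The algebra $\rK_{12}$}

Let $Z=\RR^7$ act on $\RR^8$ by Clifford multiplication, and hence on the right $\HH$-module $\HH^8=\RR^8\otimes\HH$. Let $I_1,I_2,I_3$ be left multiplication by $i,j,k$, and put $I_0=1$. We write $s^*t\in\HH$ for the quaternionic inner product, and call $s$ \emph{isotropic} if $s^*I_as=0$ for $a=1,2,3$. Equivalently, the four vectors $I_as$ are $\HH$-orthogonal.

\begin{lemma}\label{key}
Let $v=\sum_{a=1}^3I_ay_a$ with $y_1,y_2,y_3\in Z$ linearly independent. If $s$ and $vs$ are isotropic, then there are orthonormal vectors $w,w'\in Z$, orthogonal to every $y_a$, and a unit imaginary quaternion $q$ such that $ww's=sq$.
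\end{lemma}
\begin{proof}
After rotating the triple $(I_1,I_2,I_3)$ we may assume that $y_a=\lambda_az_a$, with $z_a$ orthonormal and $\lambda_a>0$. The operators $T_a=I_az_a$ are commuting involutions, and $I_a$ commutes with $T_a$ and anticommutes with the other two. Let $E_0$ be the subspace on which $T_1=T_2=T_3$, and let $\Gamma$ be their common restriction to it. Then $\HH^8$ is the orthogonal sum of the spaces $I_kE_0$, $0\le k\le3$, so $E_0\cong\HH^2$. For $\xi\in E_0$ we have $vI_k\xi=\nu_kI_k\Gamma\xi$, where
\[
\nu_0=\lambda_1+\lambda_2+\lambda_3\,,\qquad \nu_a=2\lambda_a-\nu_0\quad(a=1,2,3)\,.
\]

Write $s=\sum I_k\xi_k$ with $\xi_k\in E_0$. The conditions $s^*I_1s=0$ and $(vs)^*I_1vs=0$ read
\[
\operatorname{Im}\xi_0^*\xi_1+\operatorname{Im}\xi_2^*\xi_3=0\,,\qquad
\nu_0\nu_1\operatorname{Im}\xi_0^*\xi_1+\nu_2\nu_3\operatorname{Im}\xi_2^*\xi_3=0\,.
\]
As $\nu_0\nu_1-\nu_2\nu_3=-4\lambda_2\lambda_3\neq0$, both imaginary parts vanish. Using $I_2$ and $I_3$ in the same way, all the products $\xi_k^*\xi_l$ are real. Hence the $\xi_k$ lie in the real span of some $\HH$-orthonormal basis $(p_1,p_2)$ of $E_0$.

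Choose a unit imaginary quaternion $q$ commuting with $p_1^*\Gamma p_2$. The $\HH$-linear operator $J$ on $E_0$ with $Jp_i=p_iq$ is skew-adjoint, has square $-1$ and commutes with $\Gamma$. Moreover $J\xi_k=\xi_kq$.

Let $Y=\la z_1,z_2,z_3\ra^\perp\cong\RR^4$. The 2-forms on $Y$ commute with all $I_a$ and $T_a$, and $\Gamma=-z_1z_2z_3|_{E_0}$ is, up to sign, the volume element of $Y$. So the two eigenspaces of $\Gamma$ are quaternionic lines, and $\Lambda^2Y$ acts on them as $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$. Thus $J$ is the action of a 2-form on $Y$ whose self-dual and anti-self-dual parts have the same length. Such a form is decomposable, so $J=ww'$ with $w,w'\in Y$ orthonormal. Finally $ww's=\sum I_kJ\xi_k=sq$.
\end{proof}

\begin{theorem}\label{K12}
The algebras $\rK_{12}\oplus\rA_k$ are not spin-harmonic.
\end{theorem}
\begin{proof}
Fix a metric and put $V=\frz^\perp$, $Z=[\frg,\frg]$. Apply the Gram--Schmidt process in $V\cong\frg/\frz$ to the generators, in the order $e_5,e_2,e_3,e_4,e_1$. We get an orthonormal basis such that $y=[e_1,e_5]$ and the brackets $[e_i,e_j]$, $i<j\le4$, form a basis of $Z$, while $[e_j,e_5]=0$ for $j=2,3,4$. Rescale so that $|y|=1$.

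The element $H$ lies in $\Cl(Z)\otimes\Cl^0(V)$, where $\Cl^0(V)=\HH(2)$. If it is singular, it kills some $\psi=(\psi_+,\psi_-)\ne0$ in $\HH^8\oplus\HH^8$, where the summands are the eigenspaces of $e_{1234}$. The elements $I_1=e_{34}$, $I_2=e_{42}$, $I_3=e_{23}$ satisfy the quaternion relations, and $e_1e_{a+1}=\mp I_a$ on the two summands. The involution $U=e_{15}y$ is self-adjoint, commutes with the $I_a$ and swaps the summands. Therefore
\[
v_+\psi_++U\psi_-=0\,,\qquad v_-\psi_-+U\psi_+=0\,,\qquad v_\pm=\textstyle\sum_aI_ay_a^\pm\,,
\]
where $y$ and the six vectors $y_a^\pm$ form a basis of $Z$. Put $s=\psi_+$ and $t=-U\psi_-$. Then
\[
v_+s=t\,,\qquad v't=s\,,\qquad v'=Uv_-U=\textstyle\sum_aI_ay_a'\,,
\]
with $y_a'=-y_a^-+2\la y_a^-,y\ra y$. In particular $s,t\ne0$, and the six vectors $y_a^+,y_a'$ are linearly independent.

For $z\in Z$ we have $zH+Hz=-2\sum_{i<j}\la z,[e_i,e_j]\ra e_{ij}$. Hence $\psi^*e_{ij}\psi=0$ for $i<j\le4$. Since $I_a(1\pm e_{1234})$ is a combination of these $e_{ij}$, both $s$ and $t$ are isotropic.

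Lemma \ref{key} gives $w,w'$, orthogonal to the $y_a^+$, with $ww's=sq$. As $ww'$ commutes with $v_+$, also $ww't=tq$. Thus
\[
0=ww'v't-v'ww't=2ww'\textstyle\sum_aI_a(\alpha_aw+\beta_aw')t\,,
\]
where $\alpha_a=\la y_a',w\ra$ and $\beta_a=\la y_a',w'\ra$. Cancelling $2ww'$ and multiplying by $w$, we obtain $\sum_aI_at\,(\beta_aq-\alpha_a)=0$. The vectors $I_at$ are $\HH$-orthogonal, so $\alpha_a=\beta_a=0$. Then six independent vectors of $\RR^7$ are orthogonal to the plane $\la w,w'\ra$, which is absurd.
\end{proof}

\section{Nilmanifolds of step at least three}\label{sec:4}

\subsection{Almost abelian algebras}

For $\frg=\RR e_0\ltimes_N\RR^{n-1}$, with $N$ nilpotent, we have $H=e_0\omega$, where $\omega=\sum e_j\wedge Ne_j$.

\begin{proposition}\label{almost-abelian}
An almost abelian nilpotent Lie algebra other than $\rL_3\oplus\rA_k$ and $\rL_4\oplus\rA_k$ is spin-harmonic.
\end{proposition}
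\begin{proof}
Suppose that $N=N_1\oplus N_2$ with both summands non-zero, and make the splitting orthogonal. Then $\omega=\omega_1+\omega_2$, where the $\omega_j$ are non-zero and involve different variables. They have a common eigenvector with non-zero imaginary eigenvalues. As $cN_2$ is conjugate to $N_2$ for every real $c\ne0$, we can make the two eigenvalues cancel.

Otherwise we may assume that $N$ is a single Jordan block of size $d\ge4$. Take a non-zero self-dual form $\omega$ on $\RR^4\subset\RR^d$; it is singular. In a generic orthonormal basis $\omega(e_j,e_{j+1})\neq0$ for all $j$. Then $Ne_j=\sum_{k>j}\omega(e_j,e_k)e_k$ defines a single Jordan block whose form is $\omega$.
\end{proof}

\subsection{Stable algebras}

\begin{proposition}\label{models}
Let $k$ be odd. The following algebras are stable:
\begin{enumerate}
\item $\rL_{5,3}\oplus\rA_k$, where $\rL_{5,3}=(0,0,0,12,14+23)$;
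\item $\RR\ltimes_N\RR^{5+k}$, where $N$ has Jordan type $(3,2,1^k)$;
\item $\RR\ltimes_N\RR^4$, where $N$ is a single Jordan block.
\end{enumerate}
\end{proposition}
\begin{proof}
In each case we write a family of brackets, obtained from one of them by a continuous change of basis, with $H=H_0+\e G(x)$. The compression of $G$ to $K=\ker H_0$ will be $\sum c_jx_j\Gamma_j$ with $c_j\neq0$, for anticommuting involutions $\Gamma_j$ whose product acts on $K$ as $\pm$ the volume element. Then (I3) and Lemma \ref{compression} apply. The abelian summand is spanned by $f_1,\dots,f_k$.

(1) Take
\[
[e_1,e_2]=3e_4+\e\big(x_0e_5+\textstyle\sum x_jf_j\big),\qquad [e_1,e_4]=4e_5,\qquad [e_2,e_3]=5e_5\,.
\]
Then $H_0=5(A+T)$, where $A=\frac35e_{124}+\frac45e_{145}$ and $T=e_{235}$ are commuting involutions. So $K$ is the $(-1)$-eigenspace of $AT$. The element $\Gamma_0=e_{125}$ commutes with $AT$. The element $Y=e_{12}f_j$ anticommutes with $e_{124}T$ and commutes with $e_{145}T$, hence
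\[
PYP=-\tfrac12P(ATY+YAT)P=-\tfrac45Pe_{145}TYP=\pm\tfrac45P\,e_{34}f_j\,P\,.
\]
The elements $\Gamma_j=e_{34}f_j$ commute with $AT$, and $\Gamma_0,\dots,\Gamma_k$ anticommute. Since $k$ is odd, their product is $\pm e_{12345}f_1\cdots f_k$.

(2) Take $Ne_1=e_2+\e\sum x_jf_j$, $Ne_2=e_3$ and $Ne_4=\sqrt2\,e_5$. Put $u=(e_1+e_3)/\sqrt2$ and $v=(e_1-e_3)/\sqrt2$. Then $H_0=\sqrt2\,e_0(ve_2+e_{45})$, and $K$ is defined by $ve_{245}=1$. Here $G=\sum x_je_0(u+v)f_j/\sqrt2$. The terms $e_0vf_j$ anticommute with $ve_{245}$ and compress to zero. The elements $\Gamma_j=e_0uf_j$ commute with it, and their product is $\pm e_0uf_1\cdots f_k$.

(3) Take $Ne_1=e_2+e_4+\e(x_2e_2+x_3e_3+x_4e_4)$, $Ne_2=e_3$ and $Ne_3=e_4$. Then $H_0=e_0(e_{12}+e_{34}+e_{14}+e_{23})$, and the 2-form in brackets is self-dual. So $K$ is an eigenspace of $e_{1234}$. The elements $\Gamma_j=e_{01j}$, $j=2,3,4$, preserve $K$ and have product $\pm e_{01234}$.
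\end{proof}

\subsection{The classification}

For $\alpha\in\frg^*$ we write $B_\alpha(x,y)=\alpha([x,y])$. If $\ad_x^2=0$ for all $x$, then $[x,[y,z]]$ is alternating, and it vanishes by the Jacobi identity. So in step at least three we have $\ad_x^2\ne0$ for generic $x$.

\begin{lemma}\label{toL53}
If $\frg$ has step at least three and some $B_\alpha$ has rank at least $4$, then $\frg$ degenerates to $\rL_{5,3}\oplus\rA_{n-5}$.
\end{lemma}
\begin{proof}
Take $\alpha$ generic. Then $B=B_\alpha$ has rank at least 4, there is $z\in\frz$ with $\alpha(z)=1$, and $\alpha\circ\ad_{x_1}^2\neq0$ for some $x_1$. Since $\ad_{x_1}$ is nilpotent, the forms $\alpha\circ\ad_{x_1}$ and $\alpha\circ\ad_{x_1}^2$ are linearly independent. Hence a generic $x_2$ with $B(x_1,x_2)=0$ satisfies $B(x_1,x_4)\ne0$, where $x_4=[x_1,x_2]$. It is also independent of $x_1$ modulo the radical of $B$.

Subtracting a multiple of $x_1$ from $x_2$, we get $B(x_2,x_4)=0$. Choose $x_3$ with $B(x_1,x_3)=0$ and $B(x_2,x_3)=1$. Note that $\alpha(x_4)=0$; adding multiples of $z$, we may assume that $x_1,x_2,x_3\in\ker\alpha$ too. The form $B$ is non-degenerate on $\la x_1,\dots,x_4\ra$, so these four vectors extend to a basis of $\ker\alpha$ by vectors $f_j$.

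Multiply $x_1,x_2$ by $s^2$, $x_3,x_4$ by $s^4$, the $f_j$ by $s^5$ and $z$ by $s^6$. As $s\to0$, the only surviving brackets are $[x_1,x_2]=x_4$, $[x_1,x_4]=B(x_1,x_4)z$ and $[x_2,x_3]=z$.
\end{proof}

\begin{theorem}\label{step3}
A pure nilpotent Lie algebra of step at least three, other than $\rL_4$ and $\rL_{5,5}$, is spin-harmonic.
\end{theorem}
\begin{proof}
First, $\dim\frg/\frz\ge4$. Otherwise $\frg/\frz\cong\rL_3$, and by purity $\frg$ is a 3-step quotient of $\rL_{5,5}$, the free 3-step algebra on two generators. It would then be $\rL_4$ or $\rL_{5,5}$.

Suppose that $n=\dim\frg$ is even. If some $B_\alpha$ has rank at least 4, apply Lemma \ref{toL53}, Proposition \ref{models}(1) and Lemma \ref{degeneration}. If not, the $B_\alpha$ form a linear space of decomposable forms (compare \cite{ACL}). As $\dim\frg/\frz\ge4$, this space lies in some $\ell\wedge\frg^*$. Then $\ker\ell$ is an abelian subalgebra of codimension one, hence an ideal, and Proposition \ref{almost-abelian} applies.

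Suppose that $n$ is odd and $b\ge3$. Take $x$ generic and a hyperplane $\mathfrak n\supset[\frg,\frg]$ with $x\notin\mathfrak n$. Shrinking $\mathfrak n$, we see that $\frg$ degenerates to $\RR\ltimes_N\RR^{n-1}$ with $N=\ad_x|_{\mathfrak n}$. Here $N$ has rank at least 3 and $N^2\neq0$. If $n=5$, this is the algebra of Proposition \ref{models}(3). If $n\ge7$, the Jordan type of $N$ dominates $(3,2,1^{n-6})$, so a matrix of the latter type lies in the closure of the real conjugacy class of $N$. Thus $\frg$ degenerates to the algebra of Proposition \ref{models}(2).

Finally, suppose that $n$ is odd and $b\le2$. By \cite[Theorems 2.4 and 3.1]{KMS}, a nilpotent Lie algebra of breadth at most 2 has $\dim[\frg,\frg]\le2$ or $\dim\frg/\frz=3$. So here $\dim[\frg,\frg]=2$ and $\dim\frz=1$. By \cite[Section 4]{KMS}, a pure algebra of odd dimension with these invariants has a basis whose non-zero brackets are
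\[
[e_1,e_2]=e_4,\qquad [e_1,e_4]=z,\qquad [e_2,e_3]=\lambda z,\qquad [f_{2j-1},f_{2j}]=z\,.
\]
Rescaling $e_3$ makes $\lambda\neq0$ arbitrary. Declare the basis orthonormal. The term $\lambda e_{23}z$ commutes with all other terms of $H$, and Lemma \ref{commuting} applies.
\end{proof}

\section{2-step nilmanifolds}\label{sec:5}

A 2-step algebra $\frg=V\oplus Z$, with $Z=[\frg,\frg]$, is given by a surjection $\Lambda^2V\to Z$. Put $m=\dim V$ and $r=\dim Z$, and let $W\subset\Lambda^2V^*$ be the image of $Z^*$. In orthonormal bases, the bracket is a tuple $\omega=(\omega_1,\dots,\omega_r)$ of 2-forms spanning $W$, on which $\GL(m,\RR)\times\GL(r,\RR)$ acts.

Let $S_m$ and $S_r$ be irreducible complex Clifford modules, and let $\g(y)$, $y\in\RR^r$, be the Hermitian Clifford multiplication on $S_r$, so that $\g(y)^2=|y|^2$. Write $\g_a$ for its values on the standard basis. The element $H\in\Cl(Z)\otimes\Cl^0(V)$ is singular whenever
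\[
Q=\sum_a\g_a\otimes i\omega_a\ \in\End(S_r\otimes S_m)
\]
is singular. In this section $\chi$ is the chirality of $S_r$, so the parity of the case is that of $r$. A tuple is \emph{stable} if $Q$ is essential for some family obtained from it by a continuous map into $\GL(m,\RR)\times\GL(r,\RR)$. Lemma \ref{degeneration} holds for tuples with the same proof. A stable tuple remains stable when $m$ is increased, because $S_{m+1}$ consists of one or two copies of $S_m$ as a $\Cl^0_m$-module.

\subsection{Algebras defined by graphs}

For $0\le q<p$, let $G_{p,q}$ be the graph on the vertices $0,\dots,p$ with edges $0j$, for $1\le j\le p$, and $1j$, for $2\le j\le q+1$. It defines the tuple of the forms $e_{jk}$, $jk\in G_{p,q}$, with $r=p+q$. Changing the metric on $Z$ gives the operators
\begin{equation}\label{graph}
Q=\sum_{jk\in G_{p,q}}\g(y_{jk})\otimes X_{jk}\,,\qquad X_{jk}=ie_je_k\,,
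\end{equation}
where $(y_{jk})$ is any basis of $\RR^r$. We call the graph \emph{stable} if some family of bases makes \eqref{graph} essential.

We say that $\frg$ is \emph{of type} $G_{p,q}$ if there are $x_0,\dots,x_p\in V$ such that the brackets $[x_j,x_k]$, $jk\in G_{p,q}$, form a basis of $Z$.

\begin{lemma}\label{shifting}
An algebra of type $G_{p,q}$ degenerates to the tuple of $G_{p,q}$, regarded as a tuple on $\RR^m$. In particular, it is spin-harmonic if $G_{p,q}$ is stable.
\end{lemma}
\begin{proof}
The $x_j$ are independent; extend them to a basis of $V$. Put $w_0=4$ and $w_1=2$. Put $w_j=-1$ for $2\le j\le q+1$, $w_j=-3$ for $q+1<j\le p$, and $w_j=-5$ for $j>p$. Then $w_j+w_k$ is positive on the edges and negative on all other pairs. Replace $x_j$ by $s^{w_j}x_j$, take the new edge brackets as a basis of $Z$, and let $s\to\infty$.
\end{proof}

\begin{lemma}\label{pendant}
If $G_{p,q}$ is stable and $p\ge q+2$, then $G_{p+2,q}$ is stable.
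\end{lemma}
\begin{proof}
Let $Q$ be an essential family for $G_{p,q}$ over $X$. The vertex $p$ lies only on the edge $0p$. Put $Y=\la e_p,e_{p+1},e_{p+2}\ra$ and identify $\RR^{r+2}$ with $\RR^{r-1}\oplus Y$. For a unit vector $u\in Y$, write down $Q$ with $u$ in place of $e_p$ and with $\RR^{r-1}\oplus\RR u$ in place of $\RR^r$. Then add $\e\sum_w\g(w)\otimes ie_0w$, where $w$ runs over an orthonormal basis of $u^\perp\subset Y$. For $\e>0$ we get a family of operators \eqref{graph} for $G_{p+2,q}$, parametrized by $X\times S^2$.

We compute its index at $\e=0$. As bundles of modules over $S^2$,
\[
S_{r+2}=S_r\otimes(\mathcal L\oplus\mathcal L^{-1})\,,\qquad S_{p+3}=S_{p+1}\otimes\mathcal E\,.
\]
Here $\mathcal L^{\pm1}$ are the spinor line bundles of $TS^2$, of degrees $\pm1$, and $\mathcal E$ has rank 2. On the summand $\mathcal L^{-1}$ the grading is reversed if $r$ is even, and the sign of the operator is reversed if $r$ is odd. So the index is
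\[
\pm\ind Q\cdot\int_{S^2}(\ch\mathcal L-\ch\mathcal L^{-1})\ch\mathcal E=\pm4\ind Q\neq0\,.\qedhere
\]
\end{proof}

Let $(v_1,v_2,v_3)$ be the standard basis of $\RR^3$. For $c\in\CC^3$ let $\ell_c$ be the cross product with $c$, and put $L_a=i\ell_{v_a}$. We denote the Pauli matrices by $\sigma_a$.

\begin{lemma}\label{six}
Let $p\in\{4,5\}$ and $1\le q\le3$. On $S_{r-4}\otimes(\CC^3\oplus\CC^3)$ consider
\[
\cQ=\begin{pmatrix}R&M\\M^T&R\end{pmatrix},\qquad R=\sum_{a=1}^q\g(y_a)\otimes L_a\ \ \big[\pm\g(y)\otimes1\big]\,.
\]
Here $M$ is any real $3\times3$ matrix. The term in brackets is present only for $p=5$, and then $\cQ$ is the direct sum of the operators $\cQ_\pm$ for the two signs. The vectors $y_a$, together with $y$ if $p=5$, form any basis of $\RR^{r-4}$. If some family of operators $\cQ$ is essential, then $G_{p,q}$ is stable.

If $r=6$ and the vectors of $\RR^2$ are regarded as complex numbers, then $\cQ^+$ is given by the same matrix, with $\g(y_a),\g(y)$ replaced by $y_a,y$ in the upper block and by $\bar y_a,\bar y$ in the lower block.
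\end{lemma}
\begin{proof}
The $X_{0j}$ are anticommuting involutions and $X_{1j}=-iX_{01}X_{0j}$. Put $\g_*=\g_1\g_2\g_3\g_4\in\End(S_4)$. We realize $S_r\otimes S_{p+1}$ as $\End(S_4)\otimes S_{r-4}\otimes\CC^{p-3}$ in the following way. The first four generators of $\RR^r$ act by left multiplication by $\g_j$, and $y\in\RR^{r-4}$ acts by left multiplication by $\g_*$, tensored with $\g(y)$. For $j\le4$, $X_{0j}$ is right multiplication by $\g_j$, and $X_{05}$ is right multiplication by $\g_*$, tensored with $\diag(1,-1)$.

Let $y_{01},\dots,y_{04}$ be the columns of $1+\e B$, with $B$ a traceless symmetric $4\times4$ matrix. Let the remaining $y_{jk}$ be $\e$ times a basis of $\RR^{r-4}$. At $\e=0$ the operator is $\phi\mapsto\sum\g_j\phi\g_j$, which equals $(-1)^k(4-2k)$ on $\Lambda^k\subset\End(S_4)$. Its kernel is $\Lambda^2=\Lambda^+\oplus\Lambda^-$, with bases $\g_1\g_{a+1}(1\pm\g_*)$, $a=1,2,3$. We compute the compression of the terms of order $\e$.

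The map $\phi\mapsto\sum B_{jk}\g_j\phi\g_k$ is real and symmetric, and it swaps $\Lambda^+$ and $\Lambda^-$. This gives $M$. The assignment $B\mapsto M$ is a non-zero $\SO(4)$-map between irreducible 9-dimensional representations, so every $M$ occurs.

We have $\g_2\g_3(1\pm\g_*)=\mp\g_1\g_4(1\pm\g_*)$, and similarly after permuting $2,3,4$ cyclically. Hence right multiplication by $\g_1\g_{a+1}$ compresses to $\mp\ell_{v_a}$ on $\Lambda^\pm$. Multiplication by $\g_*$, on either side, is $\pm1$ on $\Lambda^\pm$. This gives $R$, up to signs which we absorb in the $y_a$. Now apply Lemma \ref{compression}. For $r=6$ the grading is $\diag(\sigma_3,-\sigma_3)$, whence the last statement.
\end{proof}

\begin{proposition}\label{stable-graphs}
The following graphs are stable: $G_{p,0}$ for even $p\geq2$; $G_{2,1}$; $G_{p,1}$ and $G_{p,2}$ for $p\ge4$; and $G_{4,3}$.
\end{proposition}
\begin{proof}
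By Lemma \ref{pendant} there are seven graphs to consider. For the last five we use Lemma \ref{six}.

\smallskip\noindent\emph{The graph $G_{2,0}$.} With $y_{01}=1$ and $y_{02}=\tau\in\CC\setminus\RR$, we have $Q^+=X_{01}+\tau X_{02}$. Its determinant $-(1+\tau^2)$ has a simple zero at $\tau=i$.

\smallskip\noindent\emph{The graph $G_{2,1}$.} The operator $\sum\lambda_a\sigma_a\otimes\sigma_a$ has eigenvalues $-\Lambda$ and $\Lambda-2\lambda_a$, where $\Lambda=\lambda_1+\lambda_2+\lambda_3$. Its signature is 2 at $(1,1,1)$ and 0 at $(1,1,3)$.

\smallskip\noindent\emph{The graph $G_{4,3}$.} The operator $R=\sum\sigma_a\otimes L_a$ has eigenvalues $1$ and $-2$, of multiplicities 4 and 2. For $M=\mu\cdot1$, the signature of $\cQ$ is 4 at $\mu=0$ and 0 at $\mu=3$.

\smallskip\noindent\emph{The graph $G_{4,2}$.} Take $y_1=1$, $y_2=i$, and put $c=v_1+iv_2$. Then
\[
\det\cQ^+=-\det\begin{pmatrix}\ell_c&M\\-M^T&\ell_{\bar c}\end{pmatrix}=-(c^TM\bar c-\det M)^2\,,
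\]
by the formula for the Pfaffian. For $M=\diag(1,1,2+t)+s\,v_1v_2^T$ this is $-(t+is)^2$, which has non-zero winding number.

\smallskip\noindent\emph{The graph $G_{4,1}$.} Write $\ell=\ell_{v_1}$. The operator $\cQ$ is unitarily equivalent to $i\left(\begin{smallmatrix}\ell&M\\-M^T&\ell\end{smallmatrix}\right)$. When $M$ is the projection onto $v_1^\perp$, the real kernel is
\[
K=K_1\oplus\RR(v_1,0)\oplus\RR(0,v_1)\,,\qquad K_1=\{(a,-\ell a)\mid a\perp v_1\}\,.
\]
A variation $\dot M$ compresses to the 2-form on $K$ obtained by pairing $\dot M$ with
\[
\Lambda^2K\to\RR^3\otimes\RR^3,\qquad (a,b)\wedge(a',b')\mapsto a\otimes b'-a'\otimes b\,.
\]
This map is injective, as it embeds the four summands of $\Lambda^2K$ in the four blocks given by $\RR^3=v_1^\perp\oplus\RR v_1$. So every 2-form on $K\cong\HH$ is a compression. Choose three variations giving $\Gamma_a=iJ_a$, where $J_1,J_2,J_3$ are the quaternion units. Their product is a scalar, so (I3) and Lemma \ref{compression} apply.

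\smallskip\noindent\emph{The graph $G_{5,1}$.} Take $y_1=1$, $y=\tau\in\CC\setminus\RR$ and $M=\sqrt2\,v_2v_1^T$. We have $v_2^T(L_1\pm\tau)^{-1}v_2=\pm\tau/(\tau^2-1)$ and $v_1^T(L_1\pm\bar\tau)^{-1}v_1=\pm1/\bar\tau$. So, for both signs,
\[
\det\cQ_\pm^+=|\tau(\tau^2-1)|^2\,(1-h)\,,\qquad h=\frac{2\tau}{\bar\tau(\tau^2-1)}\,.
\]
At $\tau=i$ we have $h=1$ and $dh=-i\,d\bar\tau$. Hence the winding number is non-zero.

\smallskip\noindent\emph{The graph $G_{5,2}$.} Take $\g(y_1)=\sigma_1$, $\g(y_2)=\sigma_2$ and $\g(y)=\sigma_1+\lambda\sigma_3$, with $\lambda$ large. Complex conjugation followed by $\sigma_2$ interchanges $\cQ_+$ and $\cQ_-$, so they have the same signature. It is therefore enough to make $\det\cQ_+$ change sign.

For the upper sign, $R^2=\lambda^2+S-\sigma_3\otimes L_3$ with $S=(L_1+1)^2+L_2^2$. So $R$ is invertible, and the partial trace of $R^{-1}$ over $\CC^2$ is
\[
2\lambda^{-3}L_3-2\lambda^{-5}(SL_3+L_3S)+O(\lambda^{-7})\,.
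\]
Its $(1,3)$ and $(3,1)$ entries are $4\lambda^{-5}+O(\lambda^{-7})$. Put $C_{ab}=v_a^TR^{-1}v_b\in\End(\CC^2)$, and let $D_a$ be the rotation by $\pi$ about $v_a$. We have $\bar R=D_2RD_2$, and $\sigma_2\otimes D_1$ anticommutes with $R$. Consequently $C_{11}$ and $C_{13}+C_{31}$ are real and symmetric, the first anticommutes with $\sigma_2$, and the second commutes with it. Thus $C_{11}$ has eigenvalues $\pm\kappa$, with $\kappa\sim\lambda^{-1}$, and $C_{13}+C_{31}$ is a real scalar $c\neq0$.

For $M=\mu\,v_1(v_1+\delta v_3)^T$ we get $\det\cQ_+=(\det R)^2\det(1-\mu^2C)$, where
\[
C=C_{11}(C_{11}+\delta c+\delta^2C_{33})\,.
\]
For small $\delta\ne0$ the real matrix $C$ has two distinct positive eigenvalues $\kappa^2\pm\delta c\kappa+O(\delta^2)$. So the determinant changes sign as $\mu$ grows.
\end{proof}

\subsection{Breadth}

For $x\in V$ such that $\ad_x$ has the maximal rank $b$, put
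\[
W_x=\{\omega\in W\mid i(x)\omega=0\}\,,\qquad U_x=i(x)W\subset V^*\,.
\]
These spaces have dimensions $r-b$ and $b$.

\begin{lemma}\label{breadth}
The following statements hold.
\begin{enumerate}
\item $W_x\subset\Lambda^2U_x$.
\item If $r-b\le2$, then $\frg$ is of type $G_{b,r-b}$.
\item If $r=b\ge3$, then $\frg$ is of type $G_{r-1,1}$ or almost abelian.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $[x,y]=0$, then $[v,y]\in[x,V]$ for all $v$; otherwise $\ad_{x+tv}$ would have rank greater than $b$ for small $t\neq0$. So the forms in $W_x$ are annihilated by $\ker\ad_x|_V$, which is the annihilator of $U_x$.

(2) Put $q=r-b$. The algebra defined by $W_x$ has breadth $q$; for $q=2$ this holds because breadth one forces a 1-dimensional derived algebra \cite[Theorem 2.4]{KMS}. So there are $x_1,\dots,x_{q+1}$ such that the brackets $[x_1,x_j]$ form a basis of $Z/[x,V]$. By (1) these vectors are independent modulo $\ker\ad_x$. Extend them to a basis of $V/\ker\ad_x$, and take $x_0=x$.

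(3) If $[x,y],[x,v],[y,v]$ are independent for some triple, then they are for a generic one. Since $\ad_x$ is then onto $Z$, the algebra is of type $G_{r-1,1}$. Suppose that they are always dependent, and fix $x$ of maximal rank and $y$ with $[x,y]\ne0$. Modulo $[x,y]$, the maps $\ad_y$ and $\ad_x$ are pointwise dependent and the second has rank at least 2. So the first is a constant multiple of the second, and some $y'\in y+\RR x$ satisfies $[y',V]\subset\RR[x,y]$. Take a basis $(x,y_1,\dots,y_{m-1})$ such that the $[x,y_j]$ are pairwise independent. Then the $y_j'$ commute with each other.
\end{proof}

\begin{lemma}\label{three}
If $\frg$ is pure, $b=3$, $r\ge4$ and $m\ge5$, then $W=\Lambda^2U\oplus\RR\omega$ for some $3$-dimensional $U\subset V^*$.
\end{lemma}
\begin{proof}
The pairs $(x,\omega)$ with $x$ of maximal rank and $\omega\in W_x$ form an irreducible variety of dimension $m+r-3$. Let $\mathcal H\subset W$ be the Zariski closure of its projection. By Lemma \ref{breadth}(1), $\mathcal H$ consists of decomposable forms. A non-zero such form has a kernel of dimension $m-2$, so $\dim\mathcal H\ge r-1$. Moreover $\mathcal H$ lies in no space $\ell\wedge V^*$, because $i(x)$ is injective on this space when $\ell(x)\ne0$. If $\mathcal H$ is linear, it is therefore some $\Lambda^2U$, and $r=4$.

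Otherwise $\mathcal H$ is an irreducible hypersurface of degree at least 2 on which $\omega\wedge\omega$ vanishes. So $\omega\wedge\omega=f(\omega)\Phi$ on $W$, for a quadratic form $f$ and a fixed 4-form $\Phi$. This expression is not identically zero, for then $W$ would lie in some $\ell\wedge V^*$. A 2-form of rank at least 4 has the same kernel as its square. Hence the generic $\omega\in W$ has the same kernel as $\Phi$, and this kernel is zero by purity. So $m\ge6$ and $\omega'\mapsto\omega\wedge\omega'$ is injective. But this map sends $W$ into $\RR\Phi$, a contradiction.
\end{proof}

\begin{proposition}\label{breadth3}
A pure $2$-step algebra with $b=3$ and $r\ge4$ is spin-harmonic.
\end{proposition}
\begin{proof}
Suppose that $m=4$. The bracket has rank at least 2 on one of the spaces $\Lambda^\pm V$. On the corresponding half-spin module, $Q=\sum_{a=1}^3\g(y_a)\otimes\sigma_a$, where we may assume that the non-zero $y_a$ are independent. Choose the metric on $Z$ so that they are orthogonal, with lengths $(1,1,2)$ or $(1,1,0)$. The eigenvalues computed for $G_{2,1}$ show that $Q$ is singular.

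Suppose that $m=5$. By Lemmas \ref{three} and \ref{breadth}, $r=4$ and $\frg$ is of type $G_{3,1}$. Since $\Cl_5^0=\HH(2)$, the operator $Q^+$ is, up to a constant, the complexification of the real operator
\[
\Psi\mapsto\omega_1\Psi+\omega_2\Psi i+\omega_3\Psi j+\omega_4\Psi k\,,\qquad\Psi\in\HH^2\,.
\]
By Lemma \ref{shifting}, it suffices to make its determinant change sign along a path of tuples of $G_{3,1}$. Up to signs, $e_{01},e_{02},e_{12},e_{03}$ act as the diagonal matrices $(i,i)$, $(j,j)$, $(k,k)$, $(k,-k)$. Take the tuples
\[
\big(\e e_{03},\ e_{01},\ e_{02},\ (1+c)e_{12}+c\,e_{03}\big)\,,\qquad0\le c\le1\,.
\]
At $\e=0$ the operator has two blocks $\psi\mapsto i\psi i+j\psi j+\lambda k\psi k$, with $\lambda=1+2c$ and $\lambda=1$. Each has determinant $\lambda^2(\lambda^2-4)$. So the signs at $c=0$ and $c=1$ differ, and this persists for small $\e>0$.

Suppose that $m\ge6$, and write $W=\Lambda^2U\oplus\RR\omega$. Let $F\subset V$ be the annihilator of $U$. By purity, $f\mapsto i(f)\omega$ is injective on $F$. Choose a basis $(f_j)$ of $F$, and vectors $x_1,x_2,x_3$ spanning a complement, with $\omega(x_j,f_k)=\delta_{jk}$ for $j,k\le3$. Modify $\omega$ by an element of $\Lambda^2U$ so that $\omega(x_j,x_k)=0$. Multiply $f_1,f_2,f_3$ by $s$, the other $f_j$ by $s^2$, and $\omega$ by $s^{-1}$. As $s\to0$, we obtain the tuple
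\[
\big(\textstyle\sum_ju_j\wedge f_j,\ u_1\wedge u_2,\ u_1\wedge u_3,\ u_2\wedge u_3\big)
\]
on $\RR^6$, where $(u_j,f_j)$ now denotes a basis of 1-forms. We show that it is stable.

Let $(e_j,f_j)$ be orthonormal and $(c_1,c_2,c_3)=(1,2,-3)$. For a symmetric matrix $\theta$ with zero diagonal put $u_j=e_j+c_j^{-1}\sum_k\theta_{jk}f_k$, so that $\sum c_ju_j\wedge f_j=\sum c_je_j\wedge f_j$. Label the generators of $\RR^4$ by $0,12,13,23$, and consider
\[
Q=\g_0\otimes i\sum_jc_ju_j\wedge f_j+\e\Big(t\,\g_0\otimes iu_1\wedge f_1+\sum_{j<k}\g_{jk}\otimes iu_j\wedge u_k\Big),
\]
with $(t,\theta)$ in the unit ball of $\RR^4$. On the kernel of the first term, the three involutions $ie_jf_j$ have a common value $I$, and the other quadratic monomials compress to zero. So the compression is
\[
I\Big(t\g_0+\sum_{j<k}(c_k^{-1}-c_j^{-1})\,\theta_{jk}\g_{jk}\Big).
\]
It is essential by (I3), since $I^4=1$. Lemma \ref{compression} finishes the proof.
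\end{proof}

\subsection{The classification}

\begin{theorem}\label{step2}
Let $\frg$ be a pure $2$-step nilpotent Lie algebra, other than $\rL_3$ and $\rK_{12}$. If $r\le\max\{6,b+2\}$ or $\dim\frg\le12$, then $\frg$ is spin-harmonic.
\end{theorem}
\begin{proof}
We use Lemmas \ref{shifting} and \ref{breadth} and Proposition \ref{stable-graphs} throughout.

If $r=1$, then $H=\sum\lambda_je_{2j-1}e_{2j}z$ has at least two terms, with arbitrary non-zero coefficients, and Lemma \ref{commuting} applies. If $r=b$ is even, then $\frg$ is of type $G_{r,0}$. If $r=b\ge3$ is odd, then $\frg$ is of type $G_{r-1,1}$ or is covered by Proposition \ref{almost-abelian}. If $r-b\in\{1,2\}$, then $\frg$ is of type $G_{b,r-b}$. This graph is stable unless $b=3$, and in that case Proposition \ref{breadth3} applies. If $b+3\le r\le6$, then $b=3$ by Lemma \ref{breadth}(1), and the same proposition applies.

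There remains the case $r\ge7$ and $m+r\le12$, that is, $m=5$ and $r=7$. The kernel $\mathcal R\subset\Lambda^2V$ of the bracket has dimension 3. Apply Lemma \ref{breadth} to the 2-step algebra on $V^*\oplus\mathcal R^*$ defined by $\mathcal R$. Its breadth is 2 or 3, so it is of type $G_{2,1}$ or almost abelian. In the first case there is a plane $\Pi\subset V$ such that $\mathcal R\to\Lambda^2(V/\Pi)$ is an isomorphism. Then the bracket maps $\Pi\wedge V$ isomorphically onto $Z$, so $\frg$ is of type $G_{4,3}$. In the second case $\mathcal R\subset u\wedge V$ for some $u\in V$. Then $\mathcal R=e_5\wedge\la e_2,e_3,e_4\ra$ in a suitable basis, so $\frg\cong\rK_{12}$.
\end{proof}

The hypotheses of Theorem \ref{main} pass to the pure summand of $\frg$, and abelian algebras have $H=0$. Hence Theorem \ref{main} follows from Proposition \ref{small} and Theorems \ref{K12}, \ref{step3} and \ref{step2}.

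\section{Nilmanifolds with spin-harmonic $\rG_2$ and $\Spin(7)$ structures}\label{sec:6}

In dimension 7, a real unit spinor is harmonic if and only if its $\rG_2$ structure is of type $\chi_2\oplus\chi_3$ \cite[Theorem 4.8]{ACFH}. In dimension 8, a positive real unit spinor is harmonic if and only if its $\Spin(7)$ structure is balanced \cite{Ivanov,MM}. Invariant structures correspond to invariant spinors. Moreover, in dimension 8 the operator $H$ is symmetric and swaps the two real half-spin modules, which have the same dimension; if it is singular, it has a kernel in both. Theorem \ref{main} thus gives the following result.

\begin{corollary}\label{cor}
Let $\frg$ be a real nilpotent Lie algebra.
\begin{enumerate}
\item If $\dim\frg=7$, then $\frg$ admits a $\rG_2$ structure of type $\chi_2\oplus\chi_3$ if and only if it is none of $\rL_3\oplus\rA_4$, $\rL_4\oplus\rA_3$, $\rL_{5,5}\oplus\rA_2$.
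\item If $\dim\frg=8$, then $\frg$ admits a balanced $\Spin(7)$ structure if and only if it is none of $\rL_3\oplus\rA_5$, $\rL_4\oplus\rA_4$, $\rL_{5,5}\oplus\rA_3$.
\end{enumerate}
In particular, every compact $8$-dimensional nilmanifold whose Lie algebra is not one of these three carries an invariant balanced $\Spin(7)$ structure.
\end{corollary}

\end{document}
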